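\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,scale=0.75]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{itemsep=0.1em,label=\upshape(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{facts}[thm]{Facts}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
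\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hideg}{deg_{hi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\Large\textbf{Scalar curvature splitting without Ricci curvature assumptions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riedler and Tony proved that a scalar-rigid map onto a manifold of non-negative curvature operator and positive Ricci curvature is locally the projection of a Riemannian product. We show that the domain splits without any hypothesis on the Ricci curvature, even though the map may then fail to be a Riemannian submersion. One factor of its universal cover is Ricci-flat. The other is diffeomorphic to the universal cover of the target, and its Levi-Civita connection is pulled back from the target. A $1$-Lipschitz comparison map is the product projection unless an open subset of the target splits off an interval. The proof compares the spin representations of the holonomy algebras of domain and target.
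\end{abstract}

{\scriptsize\noindent\textbf{\textit{Keywords---}} scalar curvature $\cdot$ Dirac operator $\cdot$ holonomy $\cdot$ curvature operator $\cdot$ splitting theorem\par}

\section{Introduction and main results}

By a theorem of Llarull \cite{Lla98}, the round metric on $S^n$, $n\geq3$, cannot be changed without decreasing some area or decreasing the scalar curvature somewhere. Goette and Semmelmann \cite{GS02} found a version for spin maps $f\colon M\to N$ of non-zero $\hat A$-degree, where $N$ has non-negative curvature operator and non-zero Euler characteristic. Tony \cite{Ton25} weakened the topological hypothesis to
\begin{equation}\label{eq:index}
\chi(N)\cdot\hideg(f)\neq0\in \mathrm{KO}_*(\mathrm{C}^*\pi_1(M)).
\end{equation}
Here $f$ is \emph{spin} if $w_i(TM)=f^*w_i(TN)$ for $i=1,2$, and the \emph{higher mapping degree} $\hideg(f)$ is the index of the Dirac operator on a regular fiber with coefficients in the Mishchenko--Fomenko bundle of $M$.

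The most precise description of such maps is due to Riedler and Tony \cite[Theorem~A]{RT26}. Assume $\scal_M\geq\scal_N\circ f$ and one of the conditions
\begin{equation}\label{eq:old}
\|\dd f\|\leq 1\text{ and }\Ric_N>0,\qquad\text{or}\qquad \|\Lambda^2\dd f\|\leq1\text{ and }\scal_N>2\Ric_N>0,
\end{equation}
where $\|\cdot\|$ is the pointwise operator norm. They prove that $M$ is then locally the product of $N$ with a Ricci-flat manifold, and that $f$ is the projection.

Later work has allowed $\chi(N)=0$ for particular targets, namely products with convex hypersurfaces \cite{LZ26,FSS26}, Lie groups \cite{SS26} and symmetric spaces \cite{CLTZ26}. Apart from flat torus factors, the rigidity statements there again require positive Ricci curvature. The reason is that the curvature estimate says nothing about $\dd f$ in the null directions of $\Ric_N$. For flat targets with boundary, Lott \cite{Lot21} deduces from it that the domain is Ricci-flat.

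Our main result is that the product structure exists with no assumption on $\Ric_N$. The bounds on $\dd f$ can be dropped as well, if the scalar curvature inequality is written in the scale invariant form of Listing \cite{Lis10}.

\begin{mainthm}\label{thm:A}
Let $M$ and $N$ be closed connected Riemannian manifolds, where $N$ has non-negative curvature operator $\cR_N$. Let $f\colon M\to N$ be a smooth spin map satisfying \eqref{eq:index} and
\begin{equation}\label{eq:comparison}
\scal_M\geq\|\Lambda^2\dd f\|\cdot\scal_N\circ f.
\end{equation}
Then equality holds in \eqref{eq:comparison}, and the universal cover of $M$ is a Riemannian product $\widetilde M=X\times F$ with the following properties, where $\tilde f\colon\widetilde M\to\widetilde N$ is a lift of $f$.
\begin{enumerate}
\item $F$ is the universal cover of a closed Ricci-flat manifold.
\item $X$ is closed and diffeomorphic to $\widetilde N$, and the restriction of $\tilde f$ to each slice $X\times\{y\}$ is a homotopy equivalence.
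\item There is a parallel bundle isometry $j$ from $\tilde f^*T\widetilde N$ onto $TX\subset T\widetilde M$. It identifies the curvature operator of $X$ with $\|\Lambda^2\dd\tilde f\|\cdot\cR_N$. Moreover, $X$ and $\widetilde N$ have the same holonomy representation.
\end{enumerate}
\end{mainthm}

Inequality \eqref{eq:comparison} holds for every area non-increasing map with $\scal_M\geq\scal_N\circ f$. Even for $1$-Lipschitz maps, the word ``diffeomorphic'' cannot be replaced by ``isometric''.

\begin{ex}[Stretching a cylinder]\label{ex:cylinder}
Let $n$ be even and let $N=S^n$ carry a smooth metric $\dd r^2+w(r)^2g_{S^{n-1}}$, $0\leq r\leq \ell$, with $w$ concave. Then $\cR_N\geq0$. Suppose that $w$ is constant on an open interval $I$. Choose $\ell'>\ell$ and a diffeomorphism $\psi\colon[0,\ell']\to[0,\ell]$ with $0<\psi'\leq1$ and $\psi'=1$ outside $\psi^{-1}(I)$. Let $M=S^n$ carry the metric $\dd s^2+w(\psi(s))^2g_{S^{n-1}}$. Then $f=\psi\times\id$ is $1$-Lipschitz of degree one and $\scal_M=\scal_N\circ f$, but $M$ has larger volume than $N$.
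\end{ex}

Call a Riemannian manifold \emph{nowhere cylindrical} if no non-empty open subset carries a non-zero parallel vector field. Equivalently, no open subset is a Riemannian product with an interval. Our second result says that for $1$-Lipschitz maps such subsets are the only source of non-rigidity.

\begin{mainthm}\label{thm:B}
Let $M$ and $N$ be as in Theorem~\ref{thm:A}, with $N$ nowhere cylindrical. Let $f\colon M\to N$ be a smooth spin map satisfying \eqref{eq:index} and $\scal_M\geq\scal_N\circ f$. Assume one of the following.
\begin{enumerate}
\item $\|\dd f\|\leq1$.
\item $\|\Lambda^2\dd f\|\leq1$, $\dim N\geq3$, and at each point of a dense subset of $N$ at least one of the inequalities $\Ric_N>0$ and $\scal_N>2\Ric_N$ holds.
\end{enumerate}
Then $\widetilde M$ is isometric to $\widetilde N\times F$, with $F$ as in Theorem~\ref{thm:A}, and $\tilde f$ is the projection to $\widetilde N$.
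\end{mainthm}

\begin{rem}[Comparison with earlier results]
Each alternative in \eqref{eq:old} implies the hypotheses of Theorem~\ref{thm:B}, so we obtain a new proof of \cite[Theorem~A]{RT26}. For $\dim N\geq 3$, the condition $\scal_N>2\Ric_N$ in that theorem turns out to be superfluous. When $\dim M=\dim N$, this last fact is due to Listing \cite[Theorem~1]{Lis10}. Since $\chi(N)\neq0$ forces $\Ric_N>0$ at some point (Lemma~\ref{lem:euler}), a real analytic $g_N$ is automatically nowhere cylindrical and satisfies the density condition in (2).
\end{rem}

\begin{ex}[Cones are rigid]
In Example~\ref{ex:cylinder}, let $n\geq4$ and $|w'|<1$ on $(0,\ell)$, but allow any such concave $w$. Away from the poles we have $\scal_N>2\Ric_N$ and $\ker\Ric_N\subset\R\partial_r$. Hence Theorem~\ref{thm:B} applies to area non-increasing maps as soon as $w$ is not constant on any interval. So it detects exactly the rigid metrics in this family. These include metrics with a conical zone, on which $\Ric_N$ is everywhere degenerate.
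\end{ex}

The application in \cite[Corollary~B]{RT26} extends in the same way.

\begin{maincor}\label{cor:C}
Let $M$ and $N$ be closed connected Riemannian spin manifolds with $\cR_N\geq0$ and $\chi(N)\neq0$, and let $B$ be a closed connected oriented enlargeable manifold of dimension $k$. Let $(f,f')\colon M\to N\times B$ be a smooth map of non-zero degree such that $f$ satisfies \eqref{eq:comparison}. Then the conclusions of Theorem~\ref{thm:A} hold with $F=\R^k$.
\end{maincor}

We have not been able to remove the Euler characteristic from \eqref{eq:index}, nor the density condition from Theorem~\ref{thm:B}\,(2). The first problem contains the following one, which is also raised in \cite[Section~2]{FSS26}.

\begin{que}
Let $N$ be an odd-dimensional sphere with an arbitrary metric of non-negative curvature operator. Must a spin map of non-zero degree that satisfies \eqref{eq:comparison} satisfy it with equality?
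\end{que}

\subsection{Structure of the article}
Section~\ref{sec:sketch} outlines the argument and Section~\ref{sec:prelim} collects the results we quote. In Section~\ref{sec:setup} we produce a parallel spinor and split off the Ricci-flat factor. The remaining factor is identified in Section~\ref{sec:holonomy}. The three main results are proved in Section~\ref{sec:completion}.

\section{Sketch of the proof of Theorem~\ref{thm:A}}\label{sec:sketch}

The proof in \cite{RT26} shows that the O'Neill tensors of $f$ vanish. In our setting these tensors are not defined, and we work with holonomy groups instead.

The index condition gives a parallel twisted spinor on $\widetilde M$. It forces $\Ric_M\geq0$, so $\widetilde M=X\times F$, where $F$ is Ricci-flat and $X$ is closed without Ricci-flat factors. Let $\phi\colon X\to\widetilde N$ be the restriction of $\tilde f$ to a slice and $E=\phi^*T\widetilde N$. The task is to prove $E\cong TX$. We use a regular value $p$ at which the Euler form of $N$ does not vanish, and proceed in three steps.

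First, the spinor yields a parallel form which calibrates the fiber over $p$. Integrating along the fibers against it shows that every parallel tensor of $E$ comes from $\widetilde N$.

Second, we show that $\dim X=\dim N$. Otherwise some irreducible factor of $X$ has degenerate Ricci tensor at a point over $p$. By Berger's classification this factor must be K\"ahler, and the spinor must be invariant under its special unitary algebra. We exclude this by an integral inequality, which uses that $\dd\phi$ is a closed $E$-valued $1$-form.

Third, the spinor modules of $E$ and $TX$ are multiplicity-free under the holonomy algebra, and the former has exactly $\chi(\widetilde N)$ summands. By the index theorem they have at least $|\deg\phi|\cdot\chi(\widetilde N)$ summands in common. So $\deg\phi=\pm1$ and the two modules are isomorphic. Comparing characters gives $E\cong TX$.

Once this is known, $\dd\phi$ is an endomorphism of $TX$ satisfying the Codazzi equation. Theorem~\ref{thm:B} follows from a local study of that equation.

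\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature operators and spin representations}

Let $V$ be a Euclidean vector space with orthonormal basis $(e_a)$. We identify $\Lambda^2V$ with $\so(V)$ by $(v\wedge w)z=\ip vzw-\ip wzv$, and declare the $e_a\wedge e_b$, $a<b$, to be orthonormal. Then $(\Lambda^2A)\eta=A\eta A^T$ for linear maps $A$. Let $S(V)$ be an irreducible complex Clifford module, with $c(v)^2=-|v|^2$. The spin representation is $\sigma(v\wedge w)=\frac14[c(v),c(w)]$.

An algebraic curvature operator $\cR$ has curvature tensor $R(v,w)=-\cR(v\wedge w)$, and
\begin{equation}\label{eq:ricci-spin}
\sum_a c(e_a)\,\sigma(R(e_a,v))=\tfrac12c(\Ric v).
\end{equation}
If $\cR\geq0$, we write $\cR=\sum_\alpha\ip{L_\alpha}{\cdot\,}L_\alpha$. The $L_\alpha$ span $\im\cR$, and
\begin{equation}\label{eq:L}
\begin{aligned}
\Ric&=-\sum_\alpha L_\alpha^2,&\qquad \scal&=2\sum_\alpha|L_\alpha|^2,\\
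\sum_\alpha\sigma(L_\alpha)^2&=-\tfrac14\sum_\alpha|L_\alpha|^2,&\qquad \cR\eta&=-\sum_\alpha L_\alpha\eta L_\alpha .
\end{aligned}
\end{equation}
The second line follows from the Bianchi identity $\sum_\alpha L_\alpha\wedge L_\alpha=0$.

If $\dim V$ is even and $\eta\in\so(V)$ has eigenvalues $\pm i\mu_l$, then
\begin{equation}\label{eq:characters}
\tr_{S(V)}e^{\sigma(\eta)}=\prod_l2\cos\frac{\mu_l}2,\qquad \bigl|\tr_{S^+(V)}e^{\sigma(\eta)}-\tr_{S^-(V)}e^{\sigma(\eta)}\bigr|=\prod_l\Bigl|2\sin\frac{\mu_l}2\Bigr|.
\end{equation}
Recall that an orthogonal or unitary representation of a Lie algebra is determined up to equivalence by the traces of the exponentials.

We say that a subalgebra $\fg\subset\so(V)$ is of \emph{symmetric type} if it is the holonomy algebra of a symmetric space of compact type.

\begin{lem}\label{lem:equalrank}
Let $\fg\subset\so(V)$ be of symmetric type and contain an invertible endomorphism. Then $e^\eta=-\id$ for some $\eta\in\fg$, and $S(V)$ is a multiplicity-free $\fg$-module.
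\end{lem}
\begin{proof}
A maximal abelian subalgebra $\mathfrak t\subset\fg$ containing an invertible element is maximal abelian in the symmetric Lie algebra $\fg\oplus V$. So the symmetric pair has equal rank. Its involution fixes $\mathfrak t$ pointwise, and hence equals $e^{\operatorname{ad}\eta}$ for some $\eta\in\mathfrak t$ \cite[Chapter~IX, \S5]{Hel78}. The spin module of a symmetric pair of equal rank is multiplicity-free by Parthasarathy \cite[Lemma~2.2]{Par72}.
\end{proof}

The averaging in the next proof goes back to Simons \cite{Sim62} and is also used in \cite[Section~5.3]{RT26}.

\begin{lem}\label{lem:euler}
Let $\cR\geq0$ be an algebraic curvature operator with non-zero Euler form. Then $\Ric>0$, and the Lie algebra $\fg$ generated by $\im\cR$ satisfies the hypotheses of Lemma~\ref{lem:equalrank}.
\end{lem}
\begin{proof}
If the Pfaffian vanished on $\im\cR$, so would its polarization, and the Euler form would be zero. Thus $\im\cR$ contains an invertible element, and $\Ric>0$ by \eqref{eq:L}.

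Let $G\subset\mathrm{SO}(V)$ be the closure of the group generated by $\exp\fg$, and put $\overline\cR=\int_G\Ad_g\cR\Ad_g^{-1}\dd g$. This is a $G$-invariant algebraic curvature operator. Since $\cR\geq0$, its image is the span of the spaces $\Ad_g(\im\cR)$. This span is an ideal of $\fg$ containing the generators, so it equals $\fg$. The brackets $[\eta,v]=\eta v$ and $[v,w]=\overline\cR(v\wedge w)$ make $\fg\oplus V$ a Lie algebra, by invariance and the Bianchi identity. The inner product $\ip{\overline\cR{}^{-1}\cdot}{\cdot}\oplus\ip{\cdot}{\cdot}$ is invariant. The center is trivial because $\fg$ acts faithfully on $V$ and without fixed vectors. So $(\fg\oplus V,\fg)$ is a symmetric pair of compact type with $[V,V]=\fg$.
\end{proof}

\subsection{Holonomy and the higher index}

\begin{facts}\label{facts}
We use the following known results.
\begin{enumerate}
\item If a closed manifold has $\Ric\geq0$, its universal cover is the product of a closed manifold and some $\R^l$, and its fundamental group is virtually $\mathbb Z^l$ \cite{CG71}.
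\item A closed simply connected irreducible manifold which is not Ricci-flat is symmetric or has holonomy $\mathrm{SO}(d)$, $\mathrm U(k)$ or $\mathrm{Sp}(k)\mathrm{Sp}(1)$. In particular its holonomy algebra is of symmetric type. If it is not Einstein, the holonomy is $\mathrm{SO}(d)$ or $\mathrm U(k)$ \cite[Chapters~10 and~14]{Bes87}.
\item On a closed manifold with $\cR\geq0$ all harmonic forms are parallel \cite{GM75}.
\item A closed simply connected irreducible manifold with $\cR\geq0$ is symmetric, or has holonomy $\mathrm{SO}(d)$ and is diffeomorphic to $S^d$, or has holonomy $\mathrm U(k)$ and is diffeomorphic to $\C\mathrm P^k$; see \cite{GM75,BW08} and the survey \cite{Wil07}. Hence the diffeomorphism type of a closed simply connected manifold with $\cR\geq0$ is determined by its holonomy representation.
\end{enumerate}
\end{facts}

For a spin map $f\colon M^m\to N^n$ we put $E=f^*TN$ and $\cS=S(TM)\otimes S(E)$, with the induced connections. The bundle $\cS$ exists locally, and globally if $M$ is simply connected. We write $c,\sigma$ for the actions on the first factor and $\bar c,\bar\sigma$ for those on the second. The tensor product is ungraded, so $c$ and $\bar c$ commute. The Dirac operator is $D=\sum_ac(e_a)\nabla_{e_a}$.

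On any $M$ there is a $\C\mathrm l_{m,n}$-linear version $\cS'$ of this bundle \cite[Section~2.2]{Ton25}, whose lift to $\widetilde M$ is a finite direct sum of bundles of the form $\cS$. Let $D_\cL$ be the Dirac operator of $\cS'$ twisted by the flat bundle $\cL=\widetilde M\times_{\pi_1(M)}\mathrm C^*\pi_1(M)$.

\begin{thm}[{\cite[Theorem~5.4]{Ton25}}]\label{thm:tony}
If $M$ and $N$ are closed and connected, the higher index of $D_\cL$ is $\chi(N)\cdot\hideg(f)$. In particular, under \eqref{eq:index} the operator $D_\cL$ is not invertible, so there is no estimate $\|u\|_{L^2}\leq C\|D_\cL u\|_{L^2}$.
\end{thm}

\section{Setup and the pointwise equations}\label{sec:setup}

\subsection{The pointwise equations}

In this subsection $f\colon M^m\to N^n$ is any spin map with $M$ connected, $m\geq n$ and $\cR_N\geq0$ which satisfies \eqref{eq:comparison}. Put $\lambda=\|\Lambda^2\dd f\|$. At each $x\in M$ choose a polar decomposition
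\[
\dd f^T=\iota\circ P,\qquad P=(\dd f\,\dd f^T)^{1/2},
\]
where $\iota\colon E_x\to T_xM$ is an isometric embedding. No continuity of $\iota$ in $x$ is needed. Let $\cR_x=\lambda(x)\cR_{N,f(x)}$, viewed as an algebraic curvature operator on $E_x$. We denote its curvature and Ricci tensors by $R_x$ and $\Ric_x$, and the Lie algebra generated by its image by $\fg_x$.

The estimate in the following lemma is that of \cite{GS02,Lis10}. Parts (3) and (4) appear in \cite[Section~5]{RT26} for Riemannian submersions.

\begin{lem}\label{lem:pointwise}
We have $D^2=\nabla^*\nabla+\cK$ with $\cK\geq0$. If $u$ is a non-zero parallel section of $\cS$, then the following holds at every point $x$.
\begin{enumerate}
\item $\scal_M=\lambda\scal_N\circ f$.
\item $\Lambda^2\dd f^T=\lambda\,\Lambda^2\iota$ on $\im\cR_N$, and $R^E(Y,Z)=R_x(\iota^TY,\iota^TZ)$.
\item $\bigl(\sigma(\iota\eta\iota^T)+\bar\sigma(\eta)\bigr)u=0$ for all $\eta\in\fg_x$.
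\item $\Ric_M=\iota\Ric_x\iota^T$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\cR_N=\sum_\alpha\ip{L_\alpha}{\cdot\,}L_\alpha$ at $f(x)$. The Schr\"odinger--Lichnerowicz formula \cite[Theorem~II.8.17]{LM89} gives
\[
\cK=\tfrac14\scal_M-2\sum_\alpha\sigma(\Lambda^2\dd f^TL_\alpha)\,\bar\sigma(L_\alpha).
\]
A parallel section satisfies $\cK u=0$. If $\lambda(x)=0$, then $\cK=\frac14\scal_M\geq0$ and (1)--(3) are clear. Otherwise put $\hat L_\alpha=\lambda^{-1}\Lambda^2\dd f^TL_\alpha$, so that $|\hat L_\alpha|\leq|L_\alpha|$ and $\sum_\alpha\hat L_\alpha\wedge\hat L_\alpha=0$. By \eqref{eq:L},
\[
\cK=\tfrac14(\scal_M-\lambda\scal_N\circ f)+\tfrac\lambda4\sum_\alpha\bigl(|L_\alpha|^2-|\hat L_\alpha|^2\bigr)+\lambda\sum_\alpha-\bigl(\sigma(\hat L_\alpha)+\bar\sigma(L_\alpha)\bigr)^2.
\]
Every summand is non-negative, and hence annihilates $u$. This gives (1) and $|\Lambda^2P\,L_\alpha|=\lambda|L_\alpha|$. As $0\leq\Lambda^2P\leq\lambda$, we get $\Lambda^2P\,L_\alpha=\lambda L_\alpha$, which implies (2). The last sum gives (3) for $\eta\in\im\cR_x$, and the elements $\eta$ satisfying (3) form a Lie algebra.

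In both cases the curvature of $\cS$ annihilates $u$. By (2) and (3), this means $\sigma(R'(Y,Z))u=0$ for the algebraic curvature tensor $R'(Y,Z)=R^M(Y,Z)-\iota R_x(\iota^TY,\iota^TZ)\iota^T$. By \eqref{eq:ricci-spin} the Ricci tensor of $R'$ vanishes, which is (4).
\end{proof}

\subsection{Splitting off the Ricci-flat factor}\label{subsec:reduction}

Now let $f$ be as in Theorem~\ref{thm:A}. Since $\hideg(f)\neq0$, no regular fiber is empty. So $f$ is surjective and $m\geq n$. The next lemma is the twisted form of an observation in \cite[Section~3]{SW21}.

\begin{lem}\label{lem:parallel}
The bundle $\cS\to\widetilde M$ has a non-zero parallel section.
\end{lem}
\begin{proof}
Suppose not. Exhaust $\widetilde M$ by compact connected smooth domains. The spaces of parallel sections of $\cS'$ on these domains form a decreasing sequence of finite-dimensional spaces with trivial intersection. So some such domain $K$, which we may assume to project onto $M$, carries no non-zero parallel section. Rellich's theorem gives
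\[
\int_K|u|^2\leq C\int_K|\nabla u|^2
\]
for all sections $u$ of $\cS'$ over $K$. By expanding in an orthonormal basis, the same inequality holds for sections of $\cS'\otimes\mathcal H$, where $\mathcal H$ is any Hilbert space.

A section $u$ of $\cS'\otimes\cL$ over $M$ lifts to a section of $\cS'\otimes\mathrm C^*\pi_1(M)$ over $K$. Apply the inequality in the GNS space of each state of $\mathrm C^*\pi_1(M)$. The number of points of $K$ over a point of $M$ is positive and bounded, so we obtain $\|u\|_{L^2}\leq C'\|\nabla u\|_{L^2}$. Since $\cL$ is flat and $\cK\geq0$, we have $\|\nabla u\|_{L^2}\leq\|D_\cL u\|_{L^2}$. This contradicts Theorem~\ref{thm:tony}.
\end{proof}

By Lemma~\ref{lem:pointwise}, equality holds in \eqref{eq:comparison} and $\Ric_M\geq0$. Facts~\ref{facts}\,(1) and the de Rham theorem give
\begin{equation}\label{eq:split}
\widetilde M=X\times F,\qquad F=F_0\times\R^l,
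\end{equation}
where $F_0$ is closed and Ricci-flat, and $X$ is a product of closed irreducible manifolds none of which is Ricci-flat. For $Y\in TF$, Lemma~\ref{lem:pointwise}\,(4) gives $\iota^TY\in\ker\Ric_x$. By \eqref{eq:L} and Lemma~\ref{lem:pointwise}\,(2),
\begin{equation}\label{eq:flat}
R^E(Y,\cdot\,)=0\qquad\text{for all }Y\in TF.
\end{equation}

Since $\chi(N)\neq0$, the dimension $n$ is even. By the Chern--Gauss--Bonnet and Sard theorems, $f$ has a regular value at which the Euler form is non-zero. There $\Ric_N>0$ by Lemma~\ref{lem:euler}, so $\widetilde N$ is closed by Facts~\ref{facts}\,(1). Choose $(x_0,y_0)\in X\times F$ over this value, and put
\[
p=\tilde f(x_0,y_0),\qquad \phi=\tilde f(\,\cdot\,,y_0)\colon X\to\widetilde N.
\]
At each point of $\tilde f^{-1}(p)$ we have $\im\dd\tilde f^T=\im\Ric_M\subset TX$. Hence $p$ is a regular value of $\phi$. The map $\phi$ is spin and satisfies \eqref{eq:comparison}, because $\scal_X=\scal_M$ and $\|\Lambda^2\dd\phi\|\leq\lambda$. Along the slice, the bundle $\cS$ of $\tilde f$ is a direct sum of copies of the bundle $\cS$ of $\phi$, compatibly with the connections. So the latter has a non-zero parallel section too.

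\section{Holonomy computations}\label{sec:holonomy}

In this section we write $N$ for $\widetilde N$ and use only the following properties, all of which were just established.

\begin{setup}\label{setup}
The manifolds $X$ and $N$ are closed, simply connected and oriented, $X$ has no Ricci-flat de Rham factor, and $\cR_N\geq0$. The spin map $\phi\colon X\to N$ satisfies \eqref{eq:comparison}, and its bundle $\cS$ has a non-zero parallel section. The point $p\in\phi(X)$ is a regular value at which the Euler form of $N$ is non-zero.
\end{setup}

The symbols $E,\lambda,\iota,\cR_x,\fg_x$ now refer to $\phi$. Since $\cK\geq0$, the kernel of $D$ consists of the parallel sections. These correspond to the vectors of $\cS_x$ annihilated by the holonomy algebra
\[
\fh\subset\so(T_xX)\oplus\so(E_x)
\]
of $TX\oplus E$. The two projections of $\fh$ are $\hol(X)$ and $\hol(E)$, and $\fg_x\subset\hol(E)$ by Lemma~\ref{lem:pointwise}\,(2). For $x\in\phi^{-1}(p)$ we have $\lambda(x)>0$, so Lemma~\ref{lem:euler} applies to $\cR_x$.

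\subsection{Parallel tensors descend to the target}

Let $(\bar e_a)$ be an oriented orthonormal basis of $E_x$, and put
\[
\gamma=c(\iota\bar e_1)\cdots c(\iota\bar e_n),\qquad\bar\gamma=\bar c(\bar e_1)\cdots\bar c(\bar e_n).
\]

\begin{lem}\label{lem:chirality}
Every parallel section $u$ of $\cS$ satisfies $\gamma\bar\gamma u=u$ at each $x\in\phi^{-1}(p)$.
\end{lem}
\begin{proof}
Choose $\eta\in\fg_x$ with $e^\eta=-\id$. Its exponential in $\mathrm{Spin}(E_x)$ is $\varepsilon\,\bar e_1\cdots\bar e_n$ with $\varepsilon=\pm1$. Thus $e^{\bar\sigma(\eta)}=\varepsilon\bar\gamma$ and $e^{\sigma(\iota\eta\iota^T)}=\varepsilon\gamma$. Now exponentiate Lemma~\ref{lem:pointwise}\,(3).
\end{proof}

\begin{prop}\label{prop:descent}
Let $\mathcal T$ be a tensor bundle of $N$. Every parallel section $\tau$ of $\phi^*\mathcal T$ is the pullback of a parallel section of $\mathcal T$. Moreover, if $\dim X=n$, then $\deg\phi\neq0$.
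\end{prop}
\begin{proof}
Let $u$ be a parallel section of $\cS$ with $|u|=1$. Define a parallel $n$-form on $X$ by
\[
\Omega(Y_1,\dots,Y_n)=\operatorname{Re}\ip{c(Y_1)\cdots c(Y_n)\bar\gamma u}{u}
\]
for orthonormal $Y_1,\dots,Y_n$. By Lemma~\ref{lem:chirality},
\begin{equation}\label{eq:calibration}
\Omega(\iota\bar e_1,\dots,\iota\bar e_n)=1\qquad\text{on }\phi^{-1}(p).
\end{equation}
If $\dim X=n$, this says that all preimages of $p$ have the same sign, so $\deg\phi\neq0$.

For $k\geq0$ define a distributional section $\tau_k$ of $\mathcal T^{\otimes k}$ by
\[
\tau_k(\zeta)=\int_X\ip{\tau^{\otimes k}}{\zeta\circ\phi}\;\phi^*\vol_N\wedge*\Omega,\qquad\zeta\in C^\infty(N,\mathcal T^{\otimes k}).
\]
Since $\tau$ and $\Omega$ are parallel, Stokes' theorem gives $\tau_k(\zeta)=0$ whenever $\zeta\vol_N$ is $\dd^\nabla$-exact. This means $\nabla\tau_k=0$, so $\tau_k$ is a smooth parallel section.

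On each component $C$ of $\phi^{-1}(p)$ the section $\tau$ has a constant value $\tau_C\in\mathcal T_p$. The coarea formula near the regular value $p$ and \eqref{eq:calibration} give
\[
\tau_k(p)=\sum_C\vol(C)\,\tau_C^{\otimes k}.
\]
So all moments of the measure $\sum_C\vol(C)\,\delta_{\tau_C}$ on $\mathcal T_p$ are invariant under $\Hol_p(N)$. Hence the measure itself is invariant. Its support is finite and $\Hol_p(N)$ is connected, so every $\tau_C$ is fixed. Thus $\tau_C$ extends to a parallel section of $\mathcal T$. The pullback of this section agrees with $\tau$ on $C$, and therefore everywhere.
\end{proof}

\subsection{K\"ahler factors}

Fix a parallel section $u$ of $\cS$ with $|u|=1$. Following Moroianu's treatment of parallel $\mathrm{Spin}^c$ spinors \cite{Mor97}, we define
\begin{equation}\label{eq:W}
W=\{w\in E\mid \bar c(w)u=i\,\bar c(w')u\text{ for some }w'\in E\},\qquad Jw=w'.
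\end{equation}
The vector $w'$ is unique, and $w-iw'$ is isotropic. It follows that $W$ is a parallel subbundle and $J$ is a parallel orthogonal complex structure on it. By Proposition~\ref{prop:descent} both come from $N$. As $N$ has no flat factor, $W$ is a sum of bundles $E_1=\phi^*TN_1$, where $N_1$ runs through certain irreducible de Rham factors of $N$, and $J$ makes each of these factors K\"ahler.

\begin{prop}\label{prop:kaehler}
For each such factor there is a parallel isometric embedding $E_1\to TX$.
\end{prop}
\begin{proof}
If $A\colon E_1\to TX$ is parallel, then $A^TA$ is a scalar by Proposition~\ref{prop:descent} and the irreducibility of $N_1$. So we may assume, for a contradiction, that every parallel map $E_1\to TX$ is zero.

\smallskip
\emph{Step 1: an integral inequality.} For $\cS$-valued $1$-forms $\psi,\psi'$ write $\psi_a=\psi(e_a)$ and $\mathbf c\psi=\sum_ac(e_a)\psi_a$, and put
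\[
q(\psi,\psi')=\ip{\mathbf c\psi}{\mathbf c\psi'}-\ip\psi{\psi'}=\sum_{a\neq b}\ip{c(e_a)\psi_a}{c(e_b)\psi'_b}.
\]
For every section $v$ of $\cS$, Lemma~\ref{lem:pointwise} and integration by parts give
\begin{equation}\label{eq:q}
\begin{aligned}
\int_Xq(\nabla v,\nabla v)&=\int_X\ip{\cK v}v\geq0,\\
\int_Xq(\psi,\nabla v)&=\int_X\sum_{a<b}\ip{c(e_a)c(e_b)\,(\dd^\nabla\psi)(e_a,e_b)}{v}.
\end{aligned}
\end{equation}
Let $\phi_1\colon X\to N_1$ be the component of $\phi$ and take $\psi(Y)=\bar c(\dd\phi_1Y)u$. Then $\dd^\nabla\psi=0$, because $u$ is parallel and $\nabla\dd\phi_1$ is symmetric.

For any parallel section $u'$, the bilinear form $\ip{c(Y)\bar c(w)u}{u'}$ on $TX\times E_1$ is parallel, and so it vanishes by our assumption. Hence $\mathbf c\psi$ is orthogonal to $\ker D$, and $\mathbf c\psi=Dv$ for a smooth section $v$. Then $\mathbf c(\psi-\nabla v)=0$, and \eqref{eq:q} yields
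\begin{equation}\label{eq:negative}
\int_Xq(\psi,\psi)\leq\int_Xq(\psi-\nabla v,\psi-\nabla v)=-\int_X|\psi-\nabla v|^2\leq0.
\end{equation}

\emph{Step 2: the integrand.} Let $\omega$ be the K\"ahler form of $N_1$, so that $\omega(\eta)=\ip J\eta$ for $\eta\in\Lambda^2E_1$. Define a real parallel $2$-form on $X$ by $\Theta(\xi)=\ip{\frac i2\sigma(\xi)u}u$. We claim that
\begin{equation}\label{eq:Theta}
\ip{\sigma(\xi)\bar\sigma(\eta)u}u=\Theta(\xi)\,\omega(\eta)\qquad\text{for }\xi\in\Lambda^2TX,\ \eta\in\Lambda^2E_1.
\end{equation}
By \eqref{eq:W} we have $\bar\sigma(w\wedge Jw)u=\frac i2u$ for unit vectors $w\in W$. This proves \eqref{eq:Theta} if $\eta$ commutes with $J$. It also shows that $u$ is an eigenvector of the skew-adjoint operator $\bar\sigma(J)$, which commutes with $\sigma(\xi)$. If $\eta$ anticommutes with $J$, then $\eta=[J,-\frac12J\eta]$, and so both sides of \eqref{eq:Theta} vanish. This proves the claim. Consequently
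\[
q(\psi,\psi)=8\sum_{a<b}\ip{\sigma(e_a\wedge e_b)\,\bar\sigma(\dd\phi_1e_a\wedge\dd\phi_1e_b)u}u=8\,\ip\Theta{\phi_1^*\omega}.
\]

\emph{Step 3: positivity.} Write $\cR_{N_1}=\sum_\alpha\ip{L_\alpha}{\cdot\,}L_\alpha$, and let $\rho=\cR_{N_1}\omega=\sum_\alpha\omega(L_\alpha)L_\alpha$ be the Ricci form. By \eqref{eq:Theta} and Lemma~\ref{lem:pointwise}\,(2) and (3),
\[
\ip\Theta{\phi_1^*\rho}=\lambda\sum_\alpha\Theta(\iota L_\alpha\iota^T)\,\omega(L_\alpha)=\lambda\sum_\alpha|\bar\sigma(L_\alpha)u|^2=\tfrac\lambda8\scal_{N_1}\circ\phi_1 .
\]
This function is non-negative, and positive on $\phi^{-1}(p)$. The harmonic representative of $[\rho]$ is a parallel $(1,1)$-form by Facts~\ref{facts}\,(3). By irreducibility it equals $\kappa\omega$ for a constant $\kappa$, and $\kappa>0$ because $N_1$ has positive total scalar curvature. Since $\Theta$ is coclosed,
\[
\int_Xq(\psi,\psi)=8\int_X\ip\Theta{\phi_1^*\omega}=\frac8\kappa\int_X\ip\Theta{\phi_1^*\rho}>0.
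\]
This contradicts \eqref{eq:negative}.
\end{proof}

\subsection{The dimension of the compact factor}

From now on fix $x\in\phi^{-1}(p)$.

\begin{prop}\label{prop:dimension}
We have $\dim X=n$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:pointwise}\,(4), the rank of $\Ric_X$ is at most $n$ everywhere, and at $x$ we have $\im\Ric_X=\iota E_x$. So the Ricci tensor of each irreducible factor of $X$ attains its maximal rank at $x$. In particular it is non-zero there. Suppose $\dim X>n$. Then some irreducible factor $X_1$ has a Ricci tensor which is both degenerate and non-zero at $x$. By Facts~\ref{facts}\,(2), its holonomy algebra is $\so(d)$ or $\mathfrak u(k)$. Choose unit vectors
\[
Y\in T_xX_1\cap\iota E_x,\qquad Z\in T_xX_1\cap(\iota E_x)^\perp .
\]

Let $u$ be a parallel section with $|u|=1$. In the K\"ahler case let $I$ be the complex structure of $X_1$, and choose $u$ to be an eigenvector of the parallel endomorphism $\sigma(I)$. Since $\fh$ annihilates $u$, the space
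\[
\mathfrak a=\{\xi\in\hol(X_1)\mid\sigma(\xi)u=0\}
\]
is an ideal of $\hol(X_1)$. The element $\gamma$ covers the reflection $s=\id-2\iota\iota^T$. Given $\xi\in\hol(X_1)$, choose $\eta$ with $(\xi,\eta)\in\fh$. Since $\gamma\bar\gamma$ commutes with $\bar\sigma(\eta)$, Lemma~\ref{lem:chirality} gives
\[
\sigma(s\xi s)u=\gamma\bar\gamma\,\sigma(\xi)u=-\gamma\bar\gamma\,\bar\sigma(\eta)u=-\bar\sigma(\eta)u=\sigma(\xi)u.
\]
So every $\xi\in\hol(X_1)$ with $s\xi s=-\xi$ lies in $\mathfrak a$.

If $\hol(X_1)=\so(d)$, this applies to $Y\wedge Z$. That is impossible, since $\sigma(Y\wedge Z)$ is invertible. Thus $\hol(X_1)=\mathfrak u(k)$ with $k\geq2$. As $I$ commutes with the Ricci tensor, the ideal $\mathfrak a$ contains $Y\wedge Z+IY\wedge IZ$, and hence all of $\mathfrak{su}(k)$. By the choice of $u$ we conclude that
\begin{equation}\label{eq:scalar}
\sigma(\xi)u\in i\R\,u\qquad\text{for all }\xi\in\hol(X_1).
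\end{equation}

Write $Y=\iota v$ and put $w=\Ric_xv\neq0$. Then $\iota w=\Ric_XY\in T_xX_1$. By \eqref{eq:ricci-spin} and Lemma~\ref{lem:pointwise}\,(2), and because the curvature of $\cS$ annihilates $u$,
\[
\tfrac12\bar c(w)u=\sum_a\bar c(\bar e_a)\,\bar\sigma\bigl(R^E(\iota\bar e_a,Y)\bigr)u=-\sum_a\bar c(\bar e_a)\,\sigma\bigl(R^X(\iota\bar e_a,Y)\bigr)u.
\]
Here $R^X(\,\cdot\,,Y)\in\hol(X_1)$. So \eqref{eq:scalar} shows that $w$ lies in the bundle $W$ of \eqref{eq:W}.

Let $E_1$ be a summand of $W$, and let $j_1\colon E_1\to TX$ be given by Proposition~\ref{prop:kaehler}. Its image is a parallel subbundle. For $Z'\perp j_1E_1$ we therefore have $R^E(Z',\cdot\,)|_{E_1}=j_1^TR^X(Z',\cdot\,)j_1=0$. At $x$, Lemma~\ref{lem:pointwise}\,(2) and $\Ric_x>0$ then give $\iota^TZ'\perp E_1$. Hence $\iota E_1\subset j_1E_1$ at $x$, with equality for dimension reasons.

It follows that $\iota W_x$ is invariant under $\hol(X)$. It contains the non-zero vector $\iota w$ of the irreducible subspace $T_xX_1$, and so it contains $T_xX_1$. This contradicts the choice of $Z$.
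\end{proof}

\subsection{Comparing the spin representations}

\begin{prop}\label{prop:j}
We have $\deg\phi=\pm1$, and there is a parallel isometry $j\colon E\to TX$.
\end{prop}
\begin{proof}
By Propositions~\ref{prop:descent} and~\ref{prop:dimension}, the degree of $\phi$ is defined and non-zero.

By Lemmas~\ref{lem:equalrank} and~\ref{lem:euler}, the module $S(E_x)$ is multiplicity-free under $\fg_x$, and hence under $\fh$. The number of its irreducible $\fh$-summands is therefore
\[
\dim_\C\End_\fh S(E_x)=\dim_\R(\Lambda^*E_x)^\fh .
\]
By Proposition~\ref{prop:descent} this is the dimension of the space of parallel forms on $N$. There are none of odd degree, since $-\id\in\Hol_p(N)$. By Facts~\ref{facts}\,(3), the module $S(E_x)$ thus has exactly $\chi(N)$ summands.

For the product grading of $\cS$, the Atiyah--Singer theorem gives $\operatorname{ind}D=\pm\deg(\phi)\chi(N)\neq0$, as in \cite{GS02}. Since $\ker D\cong(S(T_xX)\otimes S(E_x))^\fh$, the $\fh$-modules $S^+(T_xX)$ and $S^-(T_xX)$ are not isomorphic. By \eqref{eq:characters}, $\hol(X)$ contains an invertible element. It is of symmetric type by Facts~\ref{facts}\,(2). So $S(T_xX)$ is multiplicity-free as well.

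The module $S(E_x)$ is self-dual. We obtain
\[
|\deg\phi|\cdot\chi(N)\leq\dim\ker D=\dim\Hom_\fh\bigl(S(E_x),S(T_xX)\bigr)\leq\chi(N),
\]
because the dimension on the right counts the summands of $S(E_x)$ that occur in $S(T_xX)$. Hence $|\deg\phi|=1$ and all summands occur. Both modules have dimension $2^{n/2}$, so they are isomorphic.

Let $(\xi,\eta)\in\fh$, where $\xi$ has eigenvalues $\pm i\mu_l$ and $\eta$ has eigenvalues $\pm i\nu_l$, with $\mu_l,\nu_l\geq0$. By \eqref{eq:characters},
\[
\prod_l\cos(t\mu_l/2)=\prod_l\cos(t\nu_l/2)\qquad\text{for all }t\in\R .
\]
Comparing the first positive zeros, if there are any, gives $\max\mu_l=\max\nu_l$. Cancelling this factor and repeating, we find that $\xi$ and $\eta$ have the same eigenvalues. So $T_xX$ and $E_x$ are equivalent orthogonal representations of $\fh$. As $X$ is simply connected, an equivalence extends to a parallel isometry.
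\end{proof}

\section{Completing the proof of Theorem~\ref{thm:A} and its applications}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Equality in \eqref{eq:comparison} and the splitting \eqref{eq:split} were obtained in Section~\ref{subsec:reduction}. Part (1) holds because $F$ covers $F_0\times T^l$.

By \eqref{eq:flat}, parallel transport along the simply connected manifold $F$ identifies $\tilde f^*T\widetilde N$, together with its connection, with the pullback of $\phi^*T\widetilde N$ under $X\times F\to X$. So the isometry $j$ of Proposition~\ref{prop:j} extends to a parallel isometry over all of $\widetilde M$.

Apply Lemma~\ref{lem:pointwise} to $\tilde f$. From $R^X=jR^Ej^T$ we get $\cR_X=\Lambda^2j\circ\cR_x\circ\Lambda^2\iota^T$. Taking traces gives
\[
\lambda\sum_\alpha|L_\alpha|^2=\tfrac12\scal_X=\lambda\sum_\alpha\ip{\Lambda^2j\,L_\alpha}{\Lambda^2\iota\,L_\alpha}.
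\]
Both $j$ and $\iota$ are isometric, so
\begin{equation}\label{eq:j=iota}
\Lambda^2j=\Lambda^2\iota\qquad\text{on }\im\cR_x .
\end{equation}
Thus $j$ identifies $\cR_X$ with $\cR_x=\lambda\cR_N$. At a point over $p$, it identifies $\Hol(X)$ with a subgroup of $\Hol(\widetilde N)$. These compact groups fix the same tensors by Proposition~\ref{prop:descent}, so they are equal. This proves (3).

By Facts~\ref{facts}\,(4), $X$ is diffeomorphic to $\widetilde N$. The map $\phi$ has degree $\pm1$, so it is surjective on integral homology. A surjection between isomorphic finitely generated abelian groups is bijective, and so $\phi$ is a homotopy equivalence by Whitehead's theorem. The restrictions of $\tilde f$ to the other slices are homotopic to $\phi$. This proves (2).
\end{proof}

\subsection{The Codazzi equation}

Let $U$ be a Riemannian manifold, not necessarily complete, with $\cR\geq0$. Let $\Phi$ be a smooth field of endomorphisms of $TU$ such that
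\begin{equation}\label{eq:codazzi}
b(Y,Z)\coloneqq(\nabla_Y\Phi)Z\text{ is symmetric},\qquad\|\Lambda^2\Phi\|\leq1,\qquad\Phi^T\eta\Phi=\eta\text{ for }\eta\in\im\cR .
\end{equation}
Put $H=\im\Ric$ and $\cN=H^\perp$. By \eqref{eq:L}, $H$ is spanned by the images of the elements of $\im\cR$, and $R(T,\cdot\,)=0$ for $T\in\cN$.

Let $\mu_1\geq\mu_2\geq\dots$ be the eigenvalues of $(\Phi\Phi^T)^{1/2}$, with orthonormal eigenvectors $v_a$. By \eqref{eq:codazzi}, $\im\cR$ lies in the span of those $v_a\wedge v_{a'}$ for which $\mu_a\mu_{a'}=1$. So at each point one of the following holds:
\begin{equation}\label{eq:dichotomy}
\begin{aligned}
&\mu_1\leq1\quad\text{and}\quad\Phi^T\text{ is isometric on }H;\\
&\mu_1>1>\mu_2,\quad\im\cR\subset v_1\wedge v_1^\perp\quad\text{and}\quad\scal=2\Ric(v_1,v_1).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:lipschitz}
If $\|\Phi\|\leq1$ and $U$ is nowhere cylindrical, then $\Phi$ is orthogonal.
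\end{lem}
\begin{proof}
It suffices to prove this on a dense set, so we may pass to smaller connected open sets finitely many times. The last condition in \eqref{eq:codazzi} gives $H\subset\Phi^TH$. With \eqref{eq:dichotomy} it follows that $\Phi$ preserves $H$ and $\cN$, and that $O=\Phi|_H$ is orthogonal and commutes with $\im\cR$. We may assume that the rank of $H$ and the number of distinct eigenvalues of $O$ are constant. Then the eigenvalues $z_l$ and the eigenprojections $\pi_l$ of $O$ are smooth.

For a section $T$ of $\cN$, the second Bianchi identity reads
\[
\nabla_T(R(Y,Z))=R([T,Y],Z)+R(Y,[T,Z]).
\]
So $\im\cR$, $H$ and $\cN$ are parallel in the directions of $\cN$.

The form $h(Y,Z)=\ip YZ-\ip{\Phi Y}{\Phi Z}$ is non-negative, and $H\subset\ker h$. By non-negativity, $\nabla_Yh$ vanishes on $\ker h\times\ker h$. That is, $\ip{b(Y,v)}{\Phi w}$ is skew in $v,w\in\ker h$. A trilinear form which is symmetric in its first two arguments and skew in its last two is zero. Hence
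\begin{equation}\label{eq:braid}
\ip{b(v,v')}{\Phi w}=0\qquad\text{for }v,v',w\in\ker h.
\end{equation}

\emph{Step 1: the $z_l$ are constant and $b$ takes values in $\cN$.} For $T\in\cN$ put $A_T=O^{-1}\nabla_TO\in\so(H)$. It commutes with $\im\cR$, so $\cR A_T=\Ric\circ A_T$ by \eqref{eq:L}. Now $O$ commutes with $\cR A_T$ and with $\Ric$, which is invertible on $H$. Hence $O$ commutes with $A_T$, and so with $\nabla_TO$. In the derivative of $O=\sum z_l\pi_l$, the term $\sum z_l\nabla_T\pi_l$ has vanishing diagonal blocks. Therefore
\[
\nabla_TO=\sum_lT(z_l)\,\pi_l .
\]
By \eqref{eq:braid}, $O$ is parallel in the directions of $H$ for the connection induced on $H$. So the $z_l$ are annihilated by all sections $v,w$ of $H$, and thus by $[v,w]$. Consequently $A_{T_0}=0$, where $T_0$ is the $\cN$-component of $[v,w]$.

Differentiating $h(w,T)=0$ gives $h(\nabla_vw,T)=\ip{b(v,w)}{\Phi T}+\ip{b(T,v)}{\Phi w}$. Antisymmetrizing in $v$ and $w$, we get
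\[
h([v,w],T)=2\ip{A_Tv}w\qquad\text{for all }T\in\cN.
\]
The choice $T=T_0$ shows $h(T_0,T_0)=0$, so $[v,w]\in\ker h$. The same formula now gives $A_T=0$ for every $T$. Hence the $z_l$ are constant and $b(\cN,H)\subset\cN$. We also have $b(H,H)\subset\cN$ by \eqref{eq:braid}, and $b(\cN,\cN)\subset\cN$ because $\cN$ is parallel along itself.

\smallskip
\emph{Step 2: induction.} Put $H_0=H$, and let $H_{k+1}$ be spanned by $H_k$ and the covariant derivatives of its sections. After shrinking $U$ these are subbundles, and the sequence stabilizes. For a section $T$ of $\cN$ we have
\begin{equation}\label{eq:commute}
\nabla_T\nabla_Z=\nabla_Z\nabla_T+\nabla_{[T,Z]}.
\end{equation}
So by induction each $H_k$ is parallel in the directions of $\cN$. Let $\mathsf p$ be the characteristic polynomial of $O$, which has constant coefficients. We claim for all $k$:
\begin{enumerate}[label=(\roman*)]
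\item $\Phi^T$ preserves $H_k$, and $\mathsf p(\Phi^T)=0$ on $H_k$;
\item $b$ takes values in $H_k^\perp$, or equivalently $\nabla(\Phi^Ts)=\Phi^T\nabla s$ for all sections $s$ of $H_k$.
\end{enumerate}
By (i), the restriction of $\Phi^T$ to $H_k$ is a contraction whose eigenvalues have modulus one, so it is orthogonal. Thus (i) implies $\Phi H_k=H_k\subset\ker h$.

The case $k=0$ follows from Step~1. Assume both claims for $k$. Then (i) for $k+1$ follows by differentiation, and \eqref{eq:braid} gives $b(H,H)\perp H_{k+1}$. For sections $s$ of $H_k$ and $T$ of $\cN$, claim (ii) and \eqref{eq:commute} yield
\[
\nabla_T(\Phi^T\nabla_Zs)=\nabla_T\nabla_Z(\Phi^Ts)=\Phi^T\bigl(\nabla_Z\nabla_Ts+\nabla_{[T,Z]}s\bigr)=\Phi^T\nabla_T\nabla_Zs .
\]
Hence $b(T,\cdot\,)\perp H_{k+1}$. By the symmetry of $b$, this proves (ii) for $k+1$.

The stable bundle $H_\infty$ is parallel. Its complement is parallel and lies in $\cN$, so it is locally spanned by parallel vector fields. As $U$ is nowhere cylindrical, $H_\infty=TU$, and $\Phi$ is orthogonal.
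\end{proof}

\begin{lem}\label{lem:area}
If $\dim U\geq3$ and $\Ric>0$, then $\Phi$ is orthogonal.
\end{lem}
\begin{proof}
Otherwise the second case of \eqref{eq:dichotomy} holds on an open set, where we may choose $v=v_1$ to be smooth. Since $\Ric>0$, we have $\im\cR=v\wedge v^\perp$. So $\Phi^Tv\wedge\Phi^Tw=v\wedge w$ for all $w\perp v$. As $\dim U\geq3$, this forces $\Phi^Tv=\mu v$ with $|\mu|=\mu_1>1$. Since $\Phi^Tw\perp\Phi^Tv$, we get $\Phi^Tw=aw$ with $a=1/\mu$. Thus
\[
\Phi=a\id+(\mu-a)\ip v{\cdot\,}v .
\]
For independent $w,w'\perp v$, the $v^\perp$-component of $b(w,w')=b(w',w)$ is $w(a)w'=w'(a)w$. So $w(a)=w(\mu)=0$. The equation $b(w,v)=b(v,w)$ then becomes
\[
(\mu-a)\nabla_wv=v(a)\,w+(\mu-a)\ip{\nabla_vv}wv .
\]
Hence $\nabla_vv=0$ and $\nabla_wv=\frac{v(a)}{\mu-a}w$. Locally $v$ is therefore the gradient of a function $t$, the function $a$ depends only on $t$, and the metric is a warped product $\dd t^2+r(t)^2g_0$. Planes orthogonal to $v$ have zero curvature, so the sectional curvature of $g_0$ equals $r'(t)^2$ for every $t$. Thus $r''=0$ and $\Ric(v,v)=0$, a contradiction.
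\end{proof}

\subsection{Proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In both cases $\lambda\leq1$, so Theorem~\ref{thm:A} applies. From $\scal_N\circ f\leq\scal_M=\lambda\scal_N\circ f$ we see that $\lambda=1$ wherever $\cR_N\neq0$. So $j$ identifies $\cR_X$ with $\cR_N$.

Let $\phi$ be the restriction of $\tilde f$ to any slice and put $\Phi=j\circ\dd\phi$. Then $\Phi$ satisfies \eqref{eq:codazzi}, by the symmetry of $\nabla\dd\phi$, Lemma~\ref{lem:pointwise}\,(2) and \eqref{eq:j=iota}. The open set $U=\{\det\Phi\neq0\}$ is non-empty because $\deg\phi=\pm1$. On $U$ the map $\phi$ is a local diffeomorphism, and $j$ matches local parallel vector fields of $U$ and of $\widetilde N$. So $U$ is nowhere cylindrical.

In case (1), $\Phi$ is orthogonal on $U$ by Lemma~\ref{lem:lipschitz}. In case (2), Lemma~\ref{lem:area} applies on the open subset of $U$ where $\Ric>0$. On the open subset where $\scal>2\Ric$ we have $\|\Phi\|\leq1$ by \eqref{eq:dichotomy}, and Lemma~\ref{lem:lipschitz} applies. The union of these two sets is dense in $U$, so again $\Phi$ is orthogonal on $U$.

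Hence $U=\{|\det\Phi|=1\}$ is also closed, and $U=X$. So $\phi$ is a local isometry between closed simply connected manifolds, that is, an isometry. Finally put $C=\dd\tilde f|_{TF}$. Then $\dd\tilde f\,\dd\tilde f^T=\id+CC^T$. Since $n\geq2$ and $\lambda\leq1$, this forces $C=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The map $f$ satisfies \eqref{eq:index}. This is shown in the proof of \cite[Corollary~B]{RT26}, using only the topological hypotheses. So Theorem~\ref{thm:A} applies, and $F=F_0\times\R^l$ has dimension $k$.

Enlargeable manifolds are rationally essential \cite{HS06,HS07}. So some class in $H^k(\pi_1(B);\Q)$ pulls back non-trivially to $B$. It also pulls back non-trivially to $M$, because $(f,f')$ has non-zero degree. This pullback factors through $H^k(\pi_1(M);\Q)$, which is therefore non-zero. Since $\pi_1(M)$ is virtually $\mathbb Z^l$, we get $l\geq k$. Hence $F=\R^k$.
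\end{proof}

\end{document}
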